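\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Greedy}{\mathrm{Greedy}}
\DeclareMathOperator{\DCG}{DCG}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\score}{score}

\title{A Simple Greedy Approximation Scheme for\\ Diversified Search Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of ordering $n$ documents so as to maximize the
discounted cumulative gain over $m$ topics, each with its own coverage
requirement. Abboud, Cohen-Addad, Lee and Manurangsi~\cite{ACLM22} obtained a
randomized polynomial-time approximation scheme (PTAS) with running time
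$n^{2^{O(\log(1/\eps)/\eps)}} \cdot m^{O(1)}$ by rounding a linear program with
exponentially many constraints.
\begin{enumerate}
\item We give a short proof of their theorem that uses neither linear
programming nor probability. After guessing the first few documents, we run a
known greedy rule repeatedly, weighting each topic by the gain it received in
the previous run. The analysis consists of one charging argument and the
AM--GM inequality.
\item The algorithm is deterministic, which answers a question
from~\cite{ACLM22}. When the requirements are bounded by a constant, the same
proof gives running time $n^{2^{O(1/\eps)}} \cdot m^{O(1)}$, matching the
Gap-ETH lower bound of~\cite{ACLM22}.
\end{enumerate}
\end{abstract}

\section{Introduction}

People who type the same query into a search engine are often looking for
different things. Some will be content with one relevant page, others need
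several, and all of them read from the top of the list. In what order should
the pages be shown?

One way to answer this is to give each type of user a reward that decays with
the position at which that user is satisfied, and to maximize the total reward.
For the customary logarithmic decay, this objective can be approximated
arbitrarily well in polynomial time~\cite{ACLM22}. The purpose of this paper is
to give an elementary explanation of that fact.

\subsection{Diversified Search Ranking}

The model is due to Bansal, Jain, Kazeykina and Naor~\cite{BJKN10}. An instance
consists of a collection $\cS$ of $m$ subsets of $[n] = \{1,\dots,n\}$, together
with a positive integer requirement $k_S$ for every $S \in \cS$. A
\emph{ranking} is a permutation $\pi$ of $[n]$. The \emph{cover time}
$t_\pi(S)$ is the least $t$ for which $\pi(1),\dots,\pi(t)$ include $k_S$
elements of $S$. We seek a ranking that maximizes the \emph{discounted
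cumulative gain}
\begin{align*}
\DCG(\pi) := \sum_{S \in \cS} g_\pi(S),
\qquad \text{where} \qquad
g_\pi(S) := \frac{1}{\log(t_\pi(S)+1)},
\end{align*}
and we write $\OPT$ for the maximum value.

Bansal et al.~\cite{BJKN10} found a PTAS for unit requirements and a
quasipolynomial-time scheme for arbitrary ones. Abboud et
al.~\cite[Theorem~1]{ACLM22} then obtained a randomized PTAS for arbitrary
requirements, running in time $n^{2^{O(\log(1/\eps)/\eps)}} \cdot m^{O(1)}$.
Their proof, the only one we are aware of, solves a time-indexed linear program
with exponentially many knapsack-cover constraints. It rounds the solution at
random in doubling phases, and uses Chernoff bounds to control both the lengths
of the phases and the coverage of the sets. They asked whether a deterministic
algorithm can do as well. We prove their theorem in this stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps \in (0,1/2]$ and an
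instance with arbitrary requirements, finds a ranking $\pi$ with
$\DCG(\pi) \geq (1-\eps)\OPT$ in time
$n^{2^{O(\log(1/\eps)/\eps)}} \cdot m^{O(1)}$.
\end{theorem}

Abboud et al.~\cite[Theorem~2]{ACLM22} also showed that the Gap Exponential Time
Hypothesis (Gap-ETH) excludes a PTAS with running time
$h(\eps) \cdot (nm)^{2^{o(1/\eps)}}$, for any function $h$, already for unit
requirements. For bounded requirements, changing one parameter in our algorithm
removes the factor $\log(1/\eps)$ between the two bounds.

\begin{theorem}\label{thm:bounded}
If all $k_S$ are at most a constant $K$, then the guarantee of
Theorem~\ref{thm:main} can be achieved in time $n^{2^{O(1/\eps)}} \cdot m^{O(1)}$.
\end{theorem}

The proofs below are self-contained; earlier papers are cited only for context
and credit.

\section{Preliminaries}

The base of the logarithm only scales the objective, so we use natural
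logarithms. Sets with $k_S > |S|$ can never be covered and are discarded. We
assume that $1/\eps$ is an integer and aim for the ratio $1-4\eps$; rescaling
$\eps$ then gives the theorems as stated.

\subsection{Harmonic Numbers}

Let $H_k := 1 + 1/2 + \dots + 1/k$, so that $H_k \leq 1 + \ln k$. The algorithm
will guess the first $u$ elements of an optimal ranking. All that we need from
the integer $u$ is
\begin{align}\label{eq:u}
\ln u \geq 1/\eps
\qquad \text{and} \qquad
H_{k_S} \leq s^{\eps} \quad \text{for all } S \in \cS
\text{ and all real } s \geq \max\{u, k_S\}.
\end{align}
Both conditions hold for $u = q^q$, where $q := 2/\eps$. The first is clear. For
the second, $\ln z \leq z-1$ and $q \leq s^{1/q}$ give
\begin{align*}
H_{k_S} \leq 1 + q \ln s^{1/q} \leq q \, s^{1/q} \leq s^{2/q} = s^\eps .
\end{align*}

\subsection{Greedy Ranking}\label{sec:greedy-def}

Our subroutine comes from the literature on \emph{minimizing} the sum of cover
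times. It is the adaptive residual updates rule of Azar and Gamzu~\cite{AG11},
which builds on the greedy algorithms of~\cite{FLT04,AGY09}. We start it from a
given prefix and divide the weight of each set $S$ by $H_{k_S}$.

Let $P$ be a sequence of $u < n$ distinct elements, and let $w = (w_S)_{S \in \cS}$
be nonnegative weights. The ranking $\pi = \Greedy(P,w)$ begins with $P$. For
$t = u+1,\dots,n$, \emph{step} $t$ is as follows:
\begin{enumerate}
\item For each $S \in \cS$, let
$r_S := k_S - |S \cap \{\pi(1),\dots,\pi(t-1)\}|$ be its remaining requirement.
\item Let $\pi(t)$ be an element $e$, not yet placed, that maximizes
\begin{align*}
\score_t(e) := \sum_{S \ni e \,:\, r_S > 0} \frac{w_S}{r_S \, H_{k_S}} .
\end{align*}
\end{enumerate}
Note that $r_S > 0$ at step $t$ exactly when $t \leq t_\pi(S)$.

\section{Polynomial-time Approximation Scheme}

We keep two ideas from~\cite{BJKN10,ACLM22}: a short prefix of the optimum can
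be found by enumeration, and beyond that prefix a cover time may grow from $t$
to about $t^{1+\eps}$ at little cost. The linear program and its rounding are
replaced by $\Greedy$. Section~\ref{sec:greedy} shows that one run of $\Greedy$
is nearly as good as the optimum on average, for any weights.
Section~\ref{sec:ptas} shows how the algorithm finds suitable weights by itself.

\subsection{A Guarantee for Arbitrary Weights}\label{sec:greedy}

\begin{lemma}\label{lem:greedy}
Suppose that $u$ satisfies~\eqref{eq:u}, and let $\pi = \Greedy(P,w)$. Every
ranking $\sigma$ that begins with $P$ satisfies
\begin{align*}
\sum_{S \in \cS} w_S \cdot \frac{g_\sigma(S)}{g_\pi(S)}
\leq (1+2\eps) \sum_{S \in \cS} w_S .
\end{align*}
\end{lemma}

The idea is to fine a set $1/t$ for every step $t$ at which it is far behind its
schedule in $\sigma$. These fines add up to the logarithm of its delay, and the
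greedy scores pay for them. The two estimates on scores used below, a harmonic
sum and an average over a prefix of $\sigma$, are borrowed from the analyses of
the min-sum objective in~\cite{AG11} and by Im, Nagarajan and van der
Zwaan~\cite{INZ12}.

\begin{proof}
Call $S$ \emph{overdue} at step $t > u$ if
$t_\sigma(S)^{1+\eps} \leq t \leq t_\pi(S)$. Let $\ell_S$ be the sum of $1/t$
over the steps at which $S$ is overdue, and let $M_t := \score_t(\pi(t))$.

Each time a set $S$ contributes to some $M_t$, its remaining requirement drops
by one. Its contributions therefore total at most
$(w_S/H_{k_S}) \sum_{r=1}^{k_S} 1/r = w_S$, and so
$\sum_t M_t \leq \sum_S w_S$.

Now fix a step $t$ and put $s := t^{1/(1+\eps)}$. Let $B$ consist of those
elements among $\sigma(1),\dots,\sigma(\lfloor s \rfloor)$ that $\pi$ has not
placed before step $t$. Consider a set $S$ that is overdue at step $t$. Since
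$t_\sigma(S) \leq s$, we have $|S \cap B| \geq r_S > 0$. Since $P$ does not
cover $S$, we also have $s \geq t_\sigma(S) \geq \max\{u,k_S\}$, and hence
$H_{k_S} \leq s^\eps$ by~\eqref{eq:u}. As $|B| \leq s$, the greedy choice gives
\begin{align*}
s M_t \geq \sum_{e \in B} \score_t(e)
\geq \sum_{S \text{ overdue at } t} \frac{|S \cap B| \, w_S}{r_S \, H_{k_S}}
\geq s^{-\eps} \sum_{S \text{ overdue at } t} w_S .
\end{align*}
Dividing by $s$, using $s^{1+\eps} = t$, and summing over the steps, we get
\begin{align}\label{eq:fines}
\sum_{S \in \cS} w_S \, \ell_S \leq \sum_t M_t \leq \sum_{S \in \cS} w_S .
\end{align}

It remains to relate $\ell_S$ to the gains. If $P$ covers $S$, then
$g_\sigma(S)/g_\pi(S) = 1$. Otherwise $t_\sigma(S) > u$, and $S$ is overdue
exactly at the steps from
$a := \lceil t_\sigma(S)^{1+\eps} \rceil$ to $t_\pi(S)$. Since
$a \leq (t_\sigma(S)+1)^{1+\eps}$,
\begin{align*}
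\ell_S = \sum_{t=a}^{t_\pi(S)} \frac{1}{t}
\geq \ln(t_\pi(S)+1) - \ln a
\geq \ln(t_\pi(S)+1) - (1+\eps)\ln(t_\sigma(S)+1),
\end{align*}
which is also valid when the sum is empty. Divide by $\ln(t_\sigma(S)+1)$, which
is at least $1/\eps$ by~\eqref{eq:u}. In both cases we obtain
\begin{align*}
\frac{g_\sigma(S)}{g_\pi(S)} \leq 1 + \eps + \eps \, \ell_S .
\end{align*}
Multiplying by $w_S$, summing over $S$, and applying~\eqref{eq:fines} proves the
lemma.
\end{proof}

\subsection{From Greedy Ranking to PTAS}\label{sec:ptas}

If the weights happened to equal the gains of the output, that is, if
$w_S = g_\pi(S)$ for all $S$, then Lemma~\ref{lem:greedy} would read
$\DCG(\sigma) \leq (1+2\eps)\DCG(\pi)$. We therefore use the gains of each run as
the weights of the next. The process need not reach a fixed point, but the
discrepancies between consecutive runs telescope.

This update is similar in spirit to proportional response dynamics~\cite{WZ07},
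and the telescoping resembles Arimoto's convergence proof for computing channel
capacity~\cite{Ari72}. Repeated greedy runs with changing weights have also been
proposed for set cover~\cite{Ale20}. There, elements left uncovered become
heavier; here, sets covered late become lighter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u := (2/\eps)^{2/\eps}$, which satisfies~\eqref{eq:u}. If $n \leq u$, we try
all $n! \leq n^u$ rankings. Otherwise we set
$R := \lceil (\ln n)/\eps \rceil$ and run the following algorithm.
\begin{enumerate}
\item For every sequence $P$ of $u$ distinct elements:
\begin{enumerate}
\item Let $\pi_0$ be any ranking that begins with $P$.
\item For $i = 0,\dots,R-1$, let $\pi_{i+1} := \Greedy(P,w)$ with weights
$w_S = g_{\pi_i}(S)$.
\end{enumerate}
\item Among all rankings produced, return one of largest DCG.
\end{enumerate}
There are at most $n^u R$ calls to $\Greedy$, so the running time is
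$n^{O(u)} \cdot m^{O(1)} = n^{2^{O(\log(1/\eps)/\eps)}} \cdot m^{O(1)}$.

Let $\sigma$ be an optimal ranking, and consider the iteration in which
$P = (\sigma(1),\dots,\sigma(u))$. Lemma~\ref{lem:greedy} gives, for every
$0 \leq i < R$,
\begin{align}\label{eq:round}
\sum_{S \in \cS} g_\sigma(S) \cdot \frac{g_{\pi_i}(S)}{g_{\pi_{i+1}}(S)}
\leq (1+2\eps) \DCG(\pi_i).
\end{align}
Any two gains are within a factor $\ln(n+1)/\ln 2 \leq n$ of each other. Hence,
by the AM--GM inequality, every $S \in \cS$ satisfies
\begin{align*}
\frac{1}{R} \sum_{i=0}^{R-1} \frac{g_{\pi_i}(S)}{g_{\pi_{i+1}}(S)}
\geq \left( \frac{g_{\pi_0}(S)}{g_{\pi_R}(S)} \right)^{1/R}
\geq n^{-1/R} \geq e^{-\eps} \geq 1-\eps .
\end{align*}
Averaging~\eqref{eq:round} over $i$ now yields
$(1-\eps)\OPT \leq (1+2\eps) \max_i \DCG(\pi_i)$. Thus the output has DCG at
least $(1-3\eps)\OPT$.

Finally, exact logarithms are not needed. When setting weights and comparing
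rankings, round each value $1/\ln(t+1)$ \emph{up}, by a factor of at most
$1+\eps$, to a rational with $O(\log(n/\eps))$ bits. Lemma~\ref{lem:greedy}
allows arbitrary weights, so~\eqref{eq:round} still holds with the rounded DCG on
its right-hand side. The output then has rounded DCG at least $(1-3\eps)\OPT$,
and true DCG at least $(1-4\eps)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If all $k_S \leq K$, then $u := \lceil (3H_K)^{1/\eps} \rceil = 2^{O(1/\eps)}$
satisfies~\eqref{eq:u}, because $\ln u \geq (\ln 3)/\eps$ and
$H_{k_S} \leq H_K \leq u^\eps$. The preceding proof applies unchanged with this
value of $u$.
\end{proof}

\section{Conclusion}

We have shown that the PTAS of~\cite{ACLM22} for diversified search ranking can
be obtained deterministically, by guessing a prefix and rerunning a greedy rule
with its own gains as weights. For bounded requirements, the exponent
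$2^{O(1/\eps)}$ has the best possible form under Gap-ETH. For arbitrary
requirements, the extra factor $\log(1/\eps)$ in our bound comes only from the
harmonic numbers in~\eqref{eq:u}. It would be interesting to know whether a
combinatorial algorithm can avoid it.

\end{document}
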